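# The Optimal Accuracy of the Adiabatic Approximation for Generalised Quantum Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian on a generalised quantum waveguide of width $\varepsilon$ is approximated by an adiabatic operator on the underlying submanifold. At energies of order $\varepsilon^\alpha$ above the bottom of the ground state band, the two spectra were known to be $\mathcal O(\varepsilon^{2+\alpha/2})$-close. We prove the bound $\mathcal O(\varepsilon^{2+\alpha})$ for all $0\le\alpha\le2$, up to a distance $\mathcal O(\varepsilon^2)$ from the first excited band. It includes multiplicities and the essential spectrum, needs no hypothesis on the spectrum, and allows for non-smooth cross-sections. We also identify the leading term of the error. Examples show that the exponent and the energy range are optimal, and that the two derivatives required along the base cannot be replaced by a Hölder condition on the first.

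## 1 Introduction

A quantum particle in a thin tube or layer is well described by a Schrödinger operator on the underlying curve or surface. This has been justified for bent tubes [DE95], twisted tubes [BMT07, KS12] and strips of varying width [FS09], among many others. Haag, Lampart and Teufel [HLT15] united these examples in the notion of a generalised quantum waveguide. This is a fibre bundle $M$ over a submanifold $B\subset\mathbb R^{d+k}$, whose fibres lie in the normal spaces and are scaled by $\varepsilon$. The fibres are domains (*massive* waveguides) or boundaries of domains (*hollow* waveguides), and their shape may vary along $B$.

Let us illustrate the problem with a straight tube whose cross-section $\varepsilon F\subset\mathbb R^2$ is rotated by an angle $\theta(x)$. After multiplication by $\varepsilon^2$, its Dirichlet Laplacian is equivalent to the operator $H$ with quadratic form
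$$
q[\Psi]=\int_{\mathbb R\times F}\varepsilon^2|(\partial_x-\theta'\partial_\varphi)\Psi|^2+|\nabla_y\Psi|^2 ,\qquad \partial_\varphi=y_1\partial_{y_2}-y_2\partial_{y_1}. \tag{1.1}
$$
Let $\phi_0$ be the ground state of $F$, with eigenvalue $\lambda_0$. Restricting $q$ to products $\psi(x)\phi_0(y)$ gives the adiabatic operator
$$
H_{\rm a}=-\varepsilon^2\partial_x^2+\lambda_0+\varepsilon^2\theta'^2\|\partial_\varphi\phi_0\|^2 .
$$
The main term lost in this restriction is $2\varepsilon^2\theta'\psi'\partial_\varphi\phi_0$. At energy $\lambda_0+\varepsilon^\alpha$ one has $\|\varepsilon\psi'\|\lesssim\varepsilon^{\alpha/2}$, so this term has size $\varepsilon^{1+\alpha/2}$. Formal second order perturbation theory then predicts an error $\varepsilon^{2+\alpha}$ in the spectrum.

In general the two lowest eigenvalues $\lambda_0(x)<\lambda_1(x)$ of the fibres depend on $x\in B$. Denote their infima by $\Lambda_0,\Lambda_1$. The main spectral theorem of [HLT15, Theorem 3.3], obtained from the work of Lampart and Teufel [LT17], concerns smooth waveguides of bounded geometry and $0<\alpha\le2$. It bounds the distance between $\sigma(H)$ and $\sigma(H_{\rm a})$ below $\Lambda_0+C\varepsilon^\alpha$ by $\mathcal O(\varepsilon^{2+\alpha/2})$. The predicted order $\varepsilon^{2+\alpha}$ is obtained there only for eigenvalues, assuming that $H_{\rm a}$ has just finitely many of them, and no other spectrum, in a slightly larger window. This excludes, for instance, the bands of a periodic waveguide. Below $\Lambda_1-\delta$, with fixed $\delta>0$, the same paper gives the error $\mathcal O(\varepsilon^2)$.

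The super-adiabatic method of [LT17], extended to vector bundles in [HL19], reaches any order in $\varepsilon$, but with a different effective operator. Resolvent estimates for dimensional reduction are given in [KRRS18], and in [KS12] for tubes of low regularity. To our knowledge none of these works answers the question: *how accurate is $H_{\rm a}$ itself, and up to which energy?*

We show that the error at energy $E$ is at most
$$
C\varepsilon^2\,(E-\Lambda_0+c_0\varepsilon^2)\qquad\text{for all }E\le\Lambda_1-C\varepsilon^2 .
$$
This is Theorem 3.1. It follows from an operator statement, Theorem 3.2: after a unitary transformation close to the identity, $H$ has $H_{\rm a}$ as a diagonal block at bounded energies, up to a *relative* error $\mathcal O(\varepsilon^2)$. Theorem 3.4 identifies the leading term of the error. The setting, described in Section 2, contains the waveguides of [HLT15] and also covers rough cross-sections and Neumann conditions. In Section 4 we treat massive waveguides and prove the optimality statements. Section 5 shows that the exponent is optimal for hollow waveguides too.

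Several of our tools are known. Splitting the quadratic form along the ground state band is the method of [FS09, KRRS18]. The unitary is a Schrieffer–Wolff transformation [SW66], and Sylvester equations for forms are studied in [GV07]. The correction in Theorem 3.4 is the effective mass tensor of Born–Oppenheimer theory [PST07]. For smooth tubes it is contained in the effective Hamiltonian of [LTW10], whose error is $\mathcal O(\varepsilon^3)$. What we add is an estimate of every error relative to the energy above $\Lambda_0$. This is possible because we solve the Sylvester equation exactly near $\Lambda_0$, and by a differential operator at higher energies.

## 2 Admissible Quantum Waveguides

In this section we isolate the properties of a waveguide that enter the proofs. Throughout, $\varepsilon$ is small and $c,C$ are positive constants independent of $\varepsilon$. Forms are antilinear in their first argument, $q[\Psi]=q(\Psi,\Psi)$, and repeated indices are summed.

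Let $F$ be a connected, relatively compact open subset of a Riemannian manifold $(F',g_0)$ of positive dimension. The case of a closed manifold $F=F'$ is allowed. Let $\mathcal V=W^1_0(F)$, or let $\mathcal V=W^1(F)$ provided that this space embeds compactly in $L^2(F)$.

Let $\pi:M\to B$ be a bundle with fibre $F$ over a Riemannian manifold $(B,g_B)$ without boundary. It carries fibre metrics $g_F$, fibre measures $\mathrm dm_x$, a horizontal distribution, and a real symmetric tensor $S$ on horizontal covectors. We write $\mathrm d^{\mathsf H},\mathrm d^{\mathsf V}$ for the horizontal and vertical differentials, $\langle\cdot,\cdot\rangle_x$ for the scalar product of $L^2(\mathrm dm_x)$, and $\|\cdot\|$ for $L^2$-norms. Let $\mathcal Q$ be the space of functions whose restrictions to almost all fibres lie in $\mathcal V$ and for which
$$
\|\Psi\|_{\mathcal Q}^2:=\|\varepsilon\,\mathrm d^{\mathsf H}\Psi\|^2+\|\mathrm d^{\mathsf V}\Psi\|^2+\|\Psi\|^2<\infty .
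$$
On $\mathcal Q$ consider the form
$$
q[\Psi]=\int_M\Big(\varepsilon^2(g_B+\varepsilon S)(\mathrm d^{\mathsf H}\overline\Psi,\mathrm d^{\mathsf H}\Psi)+g_F(\mathrm d^{\mathsf V}\overline\Psi,\mathrm d^{\mathsf V}\Psi)\Big)\mathrm dm_x\,\mathrm dg_B+r[\Psi], \tag{2.1}
$$
where $r$ is a Hermitian form.

**Definition 2.1.** These data are *admissible* if there are trivialisations $\pi^{-1}(B_\gamma)\cong B_\gamma\times F$ with the following properties.

1. The $B_\gamma$ are coordinate balls of a fixed radius with bounded overlap. There is a $C^1$-bounded partition of unity $(\chi_\gamma)$ supported in the concentric balls $B_\gamma'$ of half the radius.
2. The metrics $g_B,g_F$ and the density $m=\mathrm dm_x/\mathrm dg_0$ are uniformly positive and bounded in $C^2$.
3. The horizontal lifts are $D_i=\partial_i+b_i$, where the vertical fields $b_i$ are bounded in $C^1$. The components $S^{ij}$ are bounded in $C^1$.
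4. The remainder satisfies
$$
|r(\Phi,\Psi)|\le C\varepsilon^2\big(\|\Phi\|\|\Psi\|+\|\varepsilon\,\mathrm d^{\mathsf H}\Phi\|\|\Psi\|+\|\Phi\|\|\varepsilon\,\mathrm d^{\mathsf H}\Psi\|\big).
$$

The bounds are required on $B_\gamma$ times a fixed neighbourhood of $\overline F$, uniformly in $\gamma$ and $\varepsilon$. All data except $(B,g_B)$ and $(F,g_0)$ may depend on $\varepsilon$.

Sections 4.1 and 5.1 show that the waveguides of bounded geometry of [HLT15] are admissible. The form $q$ is closed and semibounded, and we call its operator $H$. In a trivialisation, $\|\Psi\|_{\mathcal Q}$ is locally equivalent to $\|\varepsilon\partial_x\Psi\|+\|\Psi\|_{L^2(B_\gamma;\mathcal V)}$. Local estimates will be summed over $\gamma$ using bounded overlap and the Cauchy–Schwarz inequality.

Let $h_x[f]=\int_F g_F(\mathrm d\bar f,\mathrm df)\,\mathrm dm_x$ on $\mathcal V$, with eigenvalues $\lambda_0(x)\le\lambda_1(x)\le\dots$, and let $\mathcal V^*$ be the antidual of $\mathcal V$.

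**Lemma 2.2.** *One has $\lambda_0+c\le\lambda_1\le C$, and $\lambda_0$ has a positive normalised eigenfunction $\phi_0$. For $\kappa\in\mathcal V^*$ there is a unique $R\kappa\in\mathcal V$, orthogonal to $\phi_0$, with*
$$
h_x(f,R\kappa)-\lambda_0\langle f,R\kappa\rangle_x=\kappa(f)\qquad\text{for all }f\in\mathcal V,\ f\perp\phi_0 .
$$
*As functions on $B_\gamma$ with values in $\mathbb R$, $\mathcal V$ and $\mathcal L(\mathcal V^*,\mathcal V)$, the objects $\lambda_0,\phi_0,R$ are bounded in $C^2$.*

*Proof.* By the Arzelà–Ascoli theorem, the coefficients $(g_F,m)(x,\cdot)$ lie in a compact set of positive continuous coefficients on $\overline F$. For each element of this set the spectrum is discrete. Since $F$ is connected, the lowest eigenvalue is simple and has a positive eigenfunction. By the min-max principle the eigenvalues depend continuously on the coefficients, which gives the uniform bounds.

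By simplicity, the map
$$
(u,t)\mapsto\big(h_x(\cdot,u)-\lambda_0\langle\cdot,u\rangle_x+t\langle\cdot,\phi_0\rangle_x,\ \langle\phi_0,u\rangle_x\big)
$$
is an isomorphism $\mathcal V\times\mathbb C\to\mathcal V^*\times\mathbb C$, and $R$ is a block of its inverse. The implicit function theorem shows that $\lambda_0,\phi_0,R$ are smooth functions of the coefficients in the supremum norm. Their derivatives are bounded on the compact set, and the chain rule concludes the proof. $\square$

Put $\Lambda_i=\inf_B\lambda_i$ and $\Gamma=\Lambda_1-\Lambda_0\in[c,C]$. The map $J\psi=\psi\phi_0$ is an isometry from $L^2(B)$ into $L^2(M)$. We have $\mathcal Q=JW^1(B)\oplus\mathcal Q_\perp$, where $\mathcal Q_\perp$ consists of the functions that are fibrewise orthogonal to $\phi_0$. The *adiabatic operator* $H_{\rm a}$ is the operator on $L^2(B)$ with form $q[J\psi]$.

The coupling between the two summands is governed by the functionals
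$$
K_i(f)=\langle b_if,\phi_0\rangle_x-\int_F\bar f\,\partial_i(m\phi_0)\,\mathrm dg_0-\langle f,D_i\phi_0\rangle_x , \tag{2.2}
$$
which are bounded in $C^1(B_\gamma;\mathcal V^*)$. Differentiating $\langle w,\phi_0\rangle_x=0$ gives
$$
K_i(w)=\langle D_iw,\phi_0\rangle_x-\langle w,D_i\phi_0\rangle_x\qquad(w\in\mathcal Q_\perp). \tag{2.3}
$$
So the restriction of $K$ to $\phi_0^\perp$ does not depend on the trivialisation. For a covector $\xi$ on $B$, set $K\cdot\xi=g_B^{ij}K_i\xi_j$ and define the bounded, non-negative *mass tensor*
$$
T[\xi]=(K\cdot\xi)\big(R(K\cdot\xi)\big).
$$

## 3 Adiabatic Perturbation Theory

We first state the results, for admissible data. By Definition 2.1 we can fix $c_0$ such that
$$
l[\Psi]:=q[\Psi]-(\Lambda_0-c_0\varepsilon^2)\|\Psi\|^2\ \ge\ \tfrac12\|\varepsilon\,\mathrm d^{\mathsf H}\Psi\|^2+\|\mathrm d^{\mathsf V}\Psi\|^2-(\Lambda_0-\varepsilon^2)\|\Psi\|^2 . \tag{3.1}
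$$
For an energy $E$ write $\tilde E=E-\Lambda_0+c_0\varepsilon^2$. Let $L$ and $A$ be the operators $H$ and $H_{\rm a}$ shifted in the same way. Their forms are $l$ and $a[\psi]=l[J\psi]$, and $L,A\ge\varepsilon^2$. Put $\Pi_e=\mathbf 1_{[0,e]}(A)$.

Let $\nu_0\le\nu_1\le\dots$ and $\mu_0\le\mu_1\le\dots$ be the min-max values of $H$ and $H_{\rm a}$. The Hausdorff distance of two truncated spectra jumps when an eigenvalue crosses the cut-off, so we understand the distance below $E$ as
$$
\operatorname{dist}_E(\Sigma,\Sigma')=\max\Big\{\sup_{s\in\Sigma,\,s\le E}\operatorname{dist}(s,\Sigma'),\ \sup_{s\in\Sigma',\,s\le E}\operatorname{dist}(s,\Sigma)\Big\}.
$$

**Theorem 3.1.** *For every $\Lambda\in\mathbb R$ there is $C$ such that the following holds for small $\varepsilon$. Let $E'\le E$, $\tilde E>0$ and $\eta=C\varepsilon^2\tilde E$. Then*
$$
\begin{aligned}
\operatorname{rank}\mathbf 1_{[E',E]}(H_{\rm a})&\le\operatorname{rank}\mathbf 1_{[E'-\eta,E+\eta]}(H)&&\text{if }E\le\Lambda,\\
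\operatorname{rank}\mathbf 1_{[E',E]}(H)&\le\operatorname{rank}\mathbf 1_{[E'-\eta,E+\eta]}(H_{\rm a})&&\text{if }E\le\Lambda_1-C\varepsilon^2.
\end{aligned}
$$
*For $E\le\Lambda_1-C\varepsilon^2$ one has*
$$
\operatorname{dist}_E\big(\sigma(H),\sigma(H_{\rm a})\big)\le C\varepsilon^2\tilde E, \tag{3.2}
$$
*and the same bound holds for the essential spectra. For all $j$ with $\nu_j\le\Lambda_1-C\varepsilon^2$,*
$$
0\le\mu_j-\nu_j\le C\varepsilon^2\tilde\nu_j . \tag{3.3}
$$

For $E=\Lambda_0+C'\varepsilon^\alpha$ the right-hand side of (3.2) is $\mathcal O(\varepsilon^{2+\alpha})$. The rank inequalities also locate, with multiplicity, eigenvalues in gaps of the essential spectrum.

To state the underlying operator estimate, fix a constant $e_*\ge2\Gamma$. Let $\mathcal H_0=J\operatorname{ran}\Pi_{e_*}$, and let $\hat L$ be the operator with form
$$
\hat l[\Psi_0+\Psi_1]=l[\Psi_0]+l[\Psi_1],\qquad\Psi_0\in\mathcal H_0,\quad\Psi_1\in\mathcal Q\cap\mathcal H_0^\perp .
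$$
Its block on $\mathcal H_0$ is a copy of $A$ restricted to $\operatorname{ran}\Pi_{e_*}$.

**Theorem 3.2.** *The block of $\hat L$ on $\mathcal H_0^\perp$ is bounded below by $\Gamma-C\varepsilon^2$. There is a unitary $U$ on $L^2(M)$, with $U\mathcal Q=\mathcal Q$ and $\|U-1\|\le C\varepsilon$, such that*
$$
(1-C\varepsilon^2)\hat L\le U^*LU\le(1+C\varepsilon^2)\hat L . \tag{3.4}
$$

**Corollary 3.3.** *One has $\|(\varepsilon^{-2}L)^{-1}-J(\varepsilon^{-2}A)^{-1}J^*\|\le C\varepsilon^2$. For $\varepsilon^2\le e\le e_*$ and $t\in\mathbb R$,*
$$
\big\|\big(\exp(-\mathrm itH)J-J\exp(-\mathrm itH_{\rm a})\big)\Pi_e\big\|\le C\big(\varepsilon\sqrt e+\varepsilon^2e|t|\big).
$$

The next result describes the error in (3.3). Let $\mu_j^{\rm b}$ be the min-max values of the form $q[J\psi]-\varepsilon^4\int_BT[\mathrm d\psi]\,\mathrm dg_B$.

**Theorem 3.4.** *If $e:=\tilde\mu_j\le\Gamma/4$, then*
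$$
|\nu_j-\mu_j^{\rm b}|\le C\varepsilon^2\sqrt e\,(e+\varepsilon). \tag{3.5}
$$
*If in addition $\lambda_0$ is constant and $t_-|\xi|^2\le T[\xi]\le t_+|\xi|^2$ with constants $t_\pm\ge0$, then*
$$
t_--C\Big(\sqrt e+\frac\varepsilon{\sqrt e}\Big)\le\frac{\mu_j-\nu_j}{\varepsilon^2e}\le t_++C\Big(\sqrt e+\frac\varepsilon{\sqrt e}\Big). \tag{3.6}
$$

For $e\sim\varepsilon^\alpha$ with $0<\alpha<2$, the bound (3.5) is $o(\varepsilon^{2+\alpha})$.

**Corollary 3.5.** *Let $B$ be a closed curve, $\lambda_0$ constant and $T[\xi]\ge t_-|\xi|^2$ with $t_->0$. Then there are $c,C$ such that*
$$
\operatorname{dist}_E\big(\sigma(H),\sigma(H_{\rm a})\big)\ge c\,\varepsilon^2\tilde E\qquad\text{whenever }C\varepsilon^2\le\tilde E\le\Gamma .
$$

### 3.1 The Coupling to the Excited Modes

We compare $A$ with $A_0=-\varepsilon^2\Delta_B+V_0$, where $V_0=\lambda_0-\Lambda_0+\varepsilon^2$. Let $a_0$ be the form of $A_0$, and let $\Pi_e^0=\mathbf 1_{[0,e]}(A_0)$. The norm $N(\psi)=a_0[\psi]^{1/2}$ dominates both $\|\varepsilon\,\mathrm d\psi\|$ and $\varepsilon\|\psi\|$. We also use
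$$
\|\psi\|_p^2=\sum_\gamma\sum_{|\beta|\le p}\|(\varepsilon\partial)^\beta\psi\|^2_{L^2(B_\gamma')}.
$$
Integrals over $B$ are taken with respect to $\mathrm dg_B$.

**Lemma 3.6.** *Let $w\in\mathcal Q_\perp$ and $\zeta,\psi\in W^1(B)$.*

*(a) $l[w]\ge\Gamma\|w\|^2$ and $c\|w\|_{\mathcal Q}^2\le l[w]\le C\|w\|_{\mathcal Q}^2$.*

*(b) $c\,a_0\le a\le Ca_0$, and*
$$
|(a-a_0)(\zeta,\psi)|\le C\varepsilon\big(N(\zeta)N(\psi)+N(\zeta)\|\psi\|+\|\zeta\|N(\psi)\big). \tag{3.7}
$$

*(c) One has*
$$
l(w,J\psi)=\varepsilon^2\!\int_BK(w)\cdot\mathrm d\psi+\varepsilon^3\!\int_B\langle D_iw,S^{ij}\phi_0\rangle_x\,\partial_j\psi+\mathcal O\big(\varepsilon^2\|w\|_{\mathcal Q}\|\psi\|_1\big). \tag{3.8}
$$
*In particular,*
$$
|l(w,J\psi)|\le C\varepsilon\,l[w]^{1/2}a[\psi]^{1/2}. \tag{3.9}
$$

*Proof.* Part (a) follows from (3.1) and $\|\mathrm d^{\mathsf V}w\|^2\ge\Lambda_1\|w\|^2$.

For (b), insert $\mathrm d^{\mathsf H}J\psi=\phi_0\,\mathrm d\psi+\psi\,\mathrm d^{\mathsf H}\phi_0$ into (2.1). The terms not contained in $a_0$ involve $\mathrm d^{\mathsf H}\phi_0$, $S$, $r$ or $(c_0-1)\varepsilon^2$, and each of them obeys (3.7). This also gives $a\le Ca_0$. The lower bound follows from (3.1) and $\|\varepsilon\,\mathrm d\psi\|\le\|\varepsilon\,\mathrm d^{\mathsf H}J\psi\|+C\varepsilon\|\psi\|$.

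In (c), the vertical term and the energy shift vanish by orthogonality. The form $r$ and the term containing both $S$ and $\mathrm d^{\mathsf H}\phi_0$ are part of the remainder. Apart from the second term of (3.8), we are left with
$$
\varepsilon^2\int_Bg_B^{ij}\Big(\langle D_iw,\phi_0\rangle_x\,\partial_j\psi+\langle D_iw,D_j\phi_0\rangle_x\,\psi\Big).
$$
Insert the partition of unity in the second summand and write $D_iw=\partial_iw+b_iw$. The part with $b_iw$ is $\mathcal O(\varepsilon^2\|w\|_{\mathcal Q}\|\psi\|)$. In the other part we integrate by parts in $x$, which is possible because $D_j\phi_0$ is bounded in $C^1(B_\gamma;L^2(F))$. This yields
$$
-\varepsilon^2\int_Bg_B^{ij}\langle w,D_j\phi_0\rangle_x\,\partial_i\psi+\mathcal O(\varepsilon^2\|w\|\|\psi\|).
$$
Now (2.3) gives (3.8). Each term of (3.8) is $\mathcal O(\varepsilon\|w\|_{\mathcal Q}N(\psi))$, so (3.9) follows from (a) and (b). $\square$

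### 3.2 The Sylvester Equation

We begin with an elementary case of the weak Sylvester equation (cf. [GV07]).

**Lemma 3.7.** *Let $\mathfrak d\ge2e>0$ be a closed, densely defined form on one Hilbert space. On another, let $0\le A'\le e$ be self-adjoint and let $Z$ be bounded and commute with $A'$. Suppose that a sesquilinear form $z$ satisfies $|z(w,\psi)|\le\mathfrak d[w]^{1/2}\|Z\psi\|$. Then there is exactly one bounded operator $X$, with values in the domain of $\mathfrak d$, such that*
$$
\mathfrak d(w,X\psi)-\langle w,XA'\psi\rangle=z(w,\psi)\qquad\text{for all }w,\psi .
$$
*It satisfies $\mathfrak d[X\psi]^{1/2}\le2\|Z\psi\|$.*

*Proof.* Let $D$ be the operator of $\mathfrak d$, and write $z(w,\psi)=\mathfrak d(w,X_0\psi)$. The equation reads $X=X_0+D^{-1}XA'$. Since $\|D^{-1}\|\|A'\|\le\frac12$, its unique solution is $\sum_{n\ge0}D^{-n}X_0A'^n$. Applied to $\psi$, the $n$-th term has $\mathfrak d$-norm at most $2^{-n}\|Z\psi\|$. $\square$

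The coefficients of $A$ may be rough, so we regularise with $A_0$.

**Lemma 3.8.** *Let $\varepsilon^2\le e\le e_*$.*

*(a) For $\psi\in\operatorname{ran}\Pi_e$ one has $N(\psi-\Pi^0_{2e}\psi)\le C\varepsilon\|\psi\|$.*

*(b) For $f\in\operatorname{ran}\Pi^0_{2e}$ one has $\|f\|_3\le C\|f\|$ and*
$$
\sum_\gamma\sum_{|\beta|=2}\|(\varepsilon\partial)^\beta f\|^2_{L^2(B'_\gamma)}+\|V_0^{1/2}\varepsilon\,\mathrm df\|^2\le C(e+\varepsilon)^2\|f\|^2 .
$$

*Proof.* (a) Take $\mathfrak d=a_0$ on $\operatorname{ran}(1-\Pi_{2e}^0)$ and $A'=A$ on $\operatorname{ran}\Pi_e$. Then $X=1-\Pi^0_{2e}$ solves the equation of Lemma 3.7 with $z=a_0-a$. On these spaces $\|\zeta\|\le N(\zeta)/\sqrt{2e}$ and $N(\psi)\le C\sqrt e\|\psi\|$. Hence (3.7) allows the choice $Z=C\varepsilon$.

(b) For a $C^2$-bounded, uniformly positive metric and $p=0,1$, interior elliptic regularity [GT01, Theorems 8.8 and 8.10] gives
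$$
\|f\|_{W^{p+2}(B'_\gamma)}\le C\big(\|\Delta_Bf\|_{W^p(B_\gamma)}+\|f\|_{W^1(B_\gamma)}\big).
$$
We have $-\varepsilon^2\Delta_Bf=A_0f-V_0f$. Both $f$ and $A_0f$ lie in $\operatorname{ran}\Pi_{2e}^0$, so their $\|\cdot\|_1$-norms are at most $C\|f\|$. Multiplying the elliptic estimate by $\varepsilon^{p+2}$ gives $\|f\|_3\le C\|f\|$.

Integration by parts shows that
$$
\|A_0f\|^2=\|\varepsilon^2\Delta_Bf\|^2+\|V_0f\|^2+2\|V_0^{1/2}\varepsilon\,\mathrm df\|^2-\varepsilon^2\int_B(\Delta_BV_0)|f|^2 .
$$
The left-hand side is at most $4e^2\|f\|^2$, and $\Delta_BV_0$ is bounded. Together with the elliptic estimate for $p=0$, this proves the second claim. $\square$

The following lemma is the main step. The spectra of the two blocks of $L$ overlap above $\Gamma$, and there Lemma 3.7 does not apply. We use the gap in each fibre instead.

**Lemma 3.9.** *There is a linear map $X:\operatorname{ran}\Pi_{e_*}\to\mathcal Q_\perp$ such that $\|X\psi\|_{\mathcal Q}\le C\varepsilon N(\psi)$ and*
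$$
|l(w,J\psi+X\psi)-\langle w,XA\psi\rangle|\le C\varepsilon^2\|w\|_{\mathcal Q}N(\psi)\qquad\text{for all }w\in\mathcal Q_\perp . \tag{3.10}
$$

*Proof. Step 1: low energies.* On $\operatorname{ran}\Pi_{\Gamma/2}$ apply Lemma 3.7 with $\mathfrak d=l|_{\mathcal Q_\perp}$ and $z(w,\psi)=-l(w,J\psi)$. By (3.9) we may take $Z=C\varepsilon A^{1/2}$. This defines $X$ on that subspace, with the left-hand side of (3.10) equal to zero.

The complement $\operatorname{ran}(\Pi_{e_*}-\Pi_{\Gamma/2})$ is invariant under $A$, and on it $\|\psi\|\le CN(\psi)$. It therefore suffices to construct a map on $\operatorname{ran}\Pi_{e_*}$ that satisfies both estimates with $\|\psi\|$ in place of $N(\psi)$.

*Step 2: the ansatz.* Put $\Pi^0=\Pi^0_{2e_*}$ and let $f\in\operatorname{ran}\Pi^0$. Localising the second term of (3.8) and integrating by parts in $x$, we get
$$
l(w,Jf)=\varepsilon\sum_\gamma\sum_{|\beta|=1,2}\int_{B_\gamma}K_{\gamma\beta}(w)\,(\varepsilon\partial)^\beta f+\mathcal O\big(\varepsilon^2\|w\|_{\mathcal Q}\|f\|_1\big). \tag{3.11}
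$$
The first order coefficients are $\chi_\gamma g_B^{ij}K_i$, and the second order ones come from $-\chi_\gamma\langle\cdot,S^{ij}\phi_0\rangle_x$. All are bounded in $C^1(B_\gamma;\mathcal V^*)$. Define
$$
u_{\gamma\beta}=-RK_{\gamma\beta},\qquad Yf=\varepsilon\sum_{\gamma,\beta}u_{\gamma\beta}\,(\varepsilon\partial)^\beta f .
$$
By Lemmas 2.2 and 3.8, $Yf\in\mathcal Q_\perp$ and $\|Yf\|_{\mathcal Q}\le C\varepsilon\|f\|$.

*Step 3: the commutator.* We claim that
$$
l(w,Jf+Yf)=\langle w,YA_0f\rangle+\mathcal O\big(\varepsilon^2\|w\|_{\mathcal Q}\|f\|\big). \tag{3.12}
$$
The contributions of $S$, $r$ and $(c_0-1)\varepsilon^2$ to $l(w,Yf)$ are within this error. For the rest, consider one summand $uv$, with $u=u_{\gamma\beta}$ and $v=(\varepsilon\partial)^\beta f$. The function $\zeta(x)=\langle u,w\rangle_x$ has compact support in $B'_\gamma$, and
$$
\begin{aligned}
h_x(w,u)&=\lambda_0\bar\zeta-K_{\gamma\beta}(w),\\
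\varepsilon\partial_i\bar\zeta&=\langle\varepsilon D_iw,u\rangle_x+\mathcal O(\varepsilon\|w(x)\|_{\mathcal V}),\\
\varepsilon D_j(uv)&=u\,\varepsilon\partial_jv+\varepsilon vD_ju .
\end{aligned}
$$
So $uv$ contributes $-\int K_{\gamma\beta}(w)v+a_0(\zeta,v)$ to the form $l$. The error is $\mathcal O(\varepsilon)$ times the parts of $\|w\|_{\mathcal Q}$ and $\|f\|_3$ over $B'_\gamma$. After multiplication by $\varepsilon$ and summation, the terms with $K_{\gamma\beta}$ cancel those in (3.11).

In the chart, $A_0=-\varepsilon^2\partial_ig_B^{ij}\partial_j+\varepsilon^2c^j\partial_j+V_0$, with $c^j$ bounded in $C^1$. As distributions,
$$
\begin{aligned}
&(\varepsilon\partial)^\beta A_0f-\big(-\varepsilon^2\partial_ig_B^{ij}\partial_j+V_0\big)v\\
&\qquad=-\varepsilon\partial_i\big([(\varepsilon\partial)^\beta,g_B^{ij}]\,\varepsilon\partial_jf\big)+\varepsilon(\varepsilon\partial)^\beta(c^j\varepsilon\partial_jf)+[(\varepsilon\partial)^\beta,V_0]f .
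\end{aligned}
$$
Since $1\le|\beta|\le2$, the right-hand side has the form $\varepsilon(f_0+\varepsilon\partial_if_i)$, where $f_0,f_i$ are bounded in $L^2$ by the local part of $\|f\|_2$. Testing against $\bar\zeta\sqrt{\det g_B}$ gives $a_0(\zeta,v)=\int\bar\zeta\,(\varepsilon\partial)^\beta A_0f$, with an error of the same kind as before. Summation proves (3.12).

*Step 4: conclusion.* For $\psi\in\operatorname{ran}\Pi_{e_*}$ put $f=\Pi^0\psi$ and use the map $Y\Pi^0$. By (3.9) and Lemma 3.8(a),
$$
l(w,J(\psi-f))=\mathcal O(\varepsilon^2\|w\|_{\mathcal Q}\|\psi\|).
$$
For $\zeta\in\operatorname{ran}\Pi^0$ we have $\langle\zeta,\Pi^0A\psi-A_0f\rangle=(a-a_0)(\zeta,\psi)$, which is $\mathcal O(\varepsilon\|\zeta\|\|\psi\|)$ by (3.7). Hence $\|Y\Pi^0A\psi-YA_0f\|\le C\varepsilon^2\|\psi\|$. With (3.12), this is the required estimate. $\square$

### 3.3 Block Diagonalisation

*Proof of Theorem 3.2.* An element of $\mathcal Q\cap\mathcal H_0^\perp$ has the form $v=J\zeta+w$, with $\Pi_{e_*}\zeta=0$ and $w\in\mathcal Q_\perp$. By (3.9) and $e_*\ge2\Gamma$,
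$$
l[v]\ge\tfrac12a[\zeta]+(1-C\varepsilon^2)l[w]\ge(\Gamma-C\varepsilon^2)\|v\|^2 .
$$
This is the first assertion.

Equip $\mathcal Q$ with the complete norm $\|J\psi+w\|_*^2=a[\psi]+l[w]$. By (3.9), both $l$ and $\hat l$ equal $(1+\mathcal O(\varepsilon))\|\cdot\|_*^2$. Let $X$ be the map of Lemma 3.9, and let $X^*:L^2(M)\to\operatorname{ran}\Pi_{e_*}$ be its adjoint. Define
$$
G(J\psi+v)=X\psi-JX^*v\qquad(\psi\in\operatorname{ran}\Pi_{e_*},\ v\in\mathcal H_0^\perp).
$$
Then $G$ is skew-adjoint and $\|G\|\le C\varepsilon$. We have $\|X\psi\|_*\le C\varepsilon\|J\psi\|_*$. Since $X^*v=X^*w$, we also have
$$
\|JX^*v\|_*\le\sqrt{e_*}\,\|X\|\|w\|\le C\varepsilon\|v\|_* .
$$
So $G$ has norm $\mathcal O(\varepsilon)$ on $(\mathcal Q,\|\cdot\|_*)$ as well. Thus $U=\exp G$ is unitary, satisfies $U\mathcal Q=\mathcal Q$, and
$$
l[U\Psi]=l[\Psi]+2\operatorname{Re}l(\Psi,G\Psi)+\mathcal O(\varepsilon^2\|\Psi\|_*^2).
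$$

Let $\Psi=J\psi+v$ with $v=J\zeta+w$. Since $A$ commutes with $\Pi_{e_*}$, we have $l[\Psi]=\hat l[\Psi]+2\operatorname{Re}l(w,J\psi)$, and
$$
l(\Psi,G\Psi)=l(w,X\psi)-\langle XA\psi,w\rangle+l\big(J(\psi+\zeta),X\psi\big)-l(w,JX^*v).
$$
The last two terms are $\mathcal O(\varepsilon^2\|\Psi\|_*^2)$ by (3.9). Therefore
$$
l[U\Psi]-\hat l[\Psi]=2\operatorname{Re}\big(l(w,J\psi+X\psi)-\langle w,XA\psi\rangle\big)+\mathcal O(\varepsilon^2\|\Psi\|_*^2).
$$
By (3.10) the right-hand side is $\mathcal O(\varepsilon^2\hat l[\Psi])$. $\square$

*Proof of Theorem 3.1.* We may assume $\Lambda\ge\Lambda_1$. Choose $e_*\ge\max\{2\Gamma,\tilde\Lambda\}$, and put $L'=U^*LU$ and $t=\tilde E$. The inequalities (3.4) persist when $t$ is added to both operators. Taking inverses gives
$$
\|(L'+t)^{-1}-(\hat L+t)^{-1}\|\le C\varepsilon^2/t .
$$

Let $Q_1,Q_2$ be bounded and self-adjoint with $\|Q_1-Q_2\|\le\delta$, and let $I=[s-\varrho,s+\varrho]$ and $I_\delta=[s-\varrho-\delta,s+\varrho+\delta]$. On $\operatorname{ran}\mathbf 1_I(Q_1)$ one has $\|(Q_2-s)\Psi\|\le(\varrho+\delta)\|\Psi\|$. So $\mathbf 1_{I_\delta}(Q_2)$ is injective there, and $\operatorname{rank}\mathbf 1_I(Q_1)\le\operatorname{rank}\mathbf 1_{I_\delta}(Q_2)$.

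Apply this to the two resolvents, in either order. The derivative of $s\mapsto(s+t)^{-1}$ has modulus at least $(3t)^{-2}$ on $[0,2t]$. We obtain both rank inequalities between $L$ and $\hat L$, for the interval $[\tilde E',\tilde E]$ enlarged by $C\varepsilon^2t$.

For intervals $I\subset(-\infty,e_*]$ we have $\operatorname{rank}\mathbf 1_I(A)\le\operatorname{rank}\mathbf 1_I(\hat L)$. By Theorem 3.2, equality holds if $I$ lies below $\Gamma-C\varepsilon^2$. This proves the rank inequalities of the theorem, after increasing $C$.

Applying them to small intervals around a point of the spectrum, or of the essential spectrum, gives (3.2) and its analogue. Applying the second one to $[\inf\sigma(H),\nu_j+s]$ with $s\downarrow0$ gives the upper bound in (3.3). The lower bound is the Rayleigh–Ritz principle. $\square$

*Proof of Corollary 3.3.* Let $D\ge\Gamma$ be the operator of $l|_{\mathcal Q_\perp}$, and put $L_{\rm d}=JAJ^*\oplus D$. By (3.9), $L=L_{\rm d}^{1/2}(1+Z)L_{\rm d}^{1/2}$ in the form sense, where $Z$ is off-diagonal and $\|Z\|\le C\varepsilon$. Hence
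$$
L^{-1}-JA^{-1}J^*=(0\oplus D^{-1})-L_{\rm d}^{-1/2}ZL_{\rm d}^{-1/2}+L_{\rm d}^{-1/2}Z^2(1+Z)^{-1}L_{\rm d}^{-1/2}.
$$
Since $\|A^{-1/2}\|\le\varepsilon^{-1}$ and $\|D^{-1/2}\|\le C$, each term is $\mathcal O(1)$. This is the first claim.

Let $\psi\in\operatorname{ran}\Pi_e$ be normalised, and put $\Psi_t=J\exp(-\mathrm itA)\psi=\exp(-\mathrm it\hat L)\Psi_0$. We have $\|(U-1)\Psi_t\|\le\|G\Psi_t\|\le C\varepsilon\sqrt e$. It thus suffices to compare $\Psi_t$ with $\exp(-\mathrm itL')\Psi_0$.

Let $P=\mathbf 1_{(2e,\infty)}(L')$, and let $l'$ be the form of $L'$. The map $PJ$ solves the equation of Lemma 3.7 with $z(w,\psi)=(l'-\hat l)(w,J\psi)$. By (3.4) we may take $Z=C\varepsilon^2\sqrt e$, which gives $\|P\Psi_t\|\le C\varepsilon^2\le C\varepsilon\sqrt e$. Also by (3.4),
$$
\|L'(1-P)\Psi_t-(1-P)\hat L\Psi_t\|\le C\varepsilon^2e .
$$
Duhamel's formula for $(1-P)\Psi_t$ completes the proof. $\square$

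### 3.4 The Leading Term of the Error

*Proof of Theorem 3.4.* Write $\mathsf m_j(\cdot)$ for the $j$-th min-max value of a form. Thus $\mathsf m_j(a)=e\ge\varepsilon^2$. For $\psi\in W^1(B)$, define $w_\psi\in\mathcal Q_\perp$ by $l(w,w_\psi)=-l(w,J\psi)$ for all $w\in\mathcal Q_\perp$. Put
$$
a_1[\psi]=a[\psi]-l[w_\psi],\qquad a_2[\psi]=a[\psi]-\varepsilon^4\int_BT[\mathrm d\psi].
$$
By Lemma 3.6, $0\le a-a_i\le C\varepsilon^2a$ for $i=1,2$.

*Step 1: elimination of $\mathcal Q_\perp$.* We have $l[J\psi+w]=a_1[\psi]+l[w-w_\psi]$. The trial functions $J\psi+w_\psi$ show that $\mathsf m_j(l)\le\mathsf m_j(a_1)\le e$. Conversely,
$$
\|w\|^2\le C\varepsilon^2a_1[\psi]+\tfrac2\Gamma\, l[w-w_\psi].
$$
For $0\le s\le\Gamma/2$ this gives
$$
l[J\psi+w]-s\|J\psi+w\|^2\ge(1-C\varepsilon^2s)\,a_1[\psi]-s\|\psi\|^2 .
$$
If the left-hand side is negative definite on a subspace, then $J\psi+w\mapsto\psi$ is injective on it. Letting $s\downarrow\mathsf m_j(l)$, we conclude that $|\mathsf m_j(l)-\mathsf m_j(a_1)|\le C\varepsilon^2e^2$.

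*Step 2: localisation in energy.* Let $a_i'$ be the restriction of $a_i$ to $\operatorname{ran}\Pi_{4e}$. Split $\psi=\psi_1+\psi_2$ with $\psi_1=\Pi_{4e}\psi$. The Cauchy–Schwarz inequality for $a-a_i$ gives
$$
a_i[\psi]\ge a_i[\psi_1]-C\varepsilon^4a[\psi_1]+\tfrac12a[\psi_2]\ge a_i[\psi_1]-C\varepsilon^4e\|\psi_1\|^2+2e\|\psi_2\|^2 .
$$
Since $\mathsf m_j(a_i')\le e$, it follows that $0\le\mathsf m_j(a_i')-\mathsf m_j(a_i)\le C\varepsilon^4e$.

*Step 3: comparison of $a_1'$ and $a_2'$.* Let $\psi\in\operatorname{ran}\Pi_{4e}$ be normalised. Put
$$
f=\Pi^0_{8e}\psi,\qquad w_0=-\varepsilon^2R(K\cdot\mathrm df),\qquad\delta=\varepsilon(e+\varepsilon).
$$
By Lemma 3.8(b), $\|\varepsilon\,\mathrm d^{\mathsf H}w_0\|+\|V_0w_0\|\le C\delta$ and $\|w_0\|_{\mathcal Q}\le C\varepsilon\sqrt e$. The definition of $R$ therefore gives
$$
l(w,w_0)=-\varepsilon^2\int_BK(w)\cdot\mathrm df+\mathcal O(\delta\|w\|_{\mathcal Q}). \tag{3.13}
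$$
On the other hand, (3.9), (3.11) and Lemma 3.8 give
$$
l(w,J\psi)=\varepsilon^2\int_BK(w)\cdot\mathrm df+\mathcal O(\delta\|w\|_{\mathcal Q}).
$$
Hence $\|w_\psi-w_0\|_{\mathcal Q}\le C\delta$. Using (3.13) with $w=w_0$, and $\|\varepsilon\,\mathrm d(\psi-f)\|\le C\varepsilon$, we find
$$
l[w_\psi]=l[w_0]+\mathcal O(\delta\varepsilon\sqrt e)=\varepsilon^4\int_BT[\mathrm d\psi]+\mathcal O(\delta\varepsilon\sqrt e).
$$
So $|\mathsf m_j(a_1')-\mathsf m_j(a_2')|\le C\varepsilon^2\sqrt e\,(e+\varepsilon)$. The errors of Steps 1 and 2 obey the same bound, which proves (3.5).

If $\lambda_0$ is constant, then (3.7) gives $a[\psi]=\|\varepsilon\,\mathrm d\psi\|^2+\mathcal O(\varepsilon\sqrt e\|\psi\|^2)$ on $\operatorname{ran}\Pi_{4e}$. Consequently
$$
(1-t_+\varepsilon^2)e-C\varepsilon^3\sqrt e\le\mathsf m_j(a_2')\le(1-t_-\varepsilon^2)e+C\varepsilon^3\sqrt e ,
$$
and (3.6) follows. $\square$

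*Proof of Corollary 3.5.* By (3.6) there are $C_1,e_1>0$ such that $\mu_j-\nu_j\ge\frac12t_-\varepsilon^2\tilde\mu_j$ whenever $C_1\varepsilon^2\le\tilde\mu_j\le e_1$. Since $\operatorname{dist}_E$ increases with $E$, we may assume $e:=\tilde E\le e_1$.

By Lemma 3.6(b), $\tilde\mu_j$ is comparable to $\varepsilon^2(1+j^2)$. If $e/\varepsilon^2$ is large, at most $C\sqrt e/\varepsilon$ of these numbers lie below $e$. For a suitable $c_1>0$, one of them lies in $[2c_1e,e]$ and one lies below $c_1e$. Hence there is $j\ge1$ with
$$
c_1e\le\tilde\mu_j\le e,\qquad\mu_j-\mu_{j-1}\ge c\,\varepsilon\sqrt e .
$$
By (3.3), $\mu_j-\nu_j\le C\varepsilon^2e$ is much smaller than this gap. So $\mu_j$ is the point of $\sigma(H_{\rm a})$ nearest to $\nu_j$, and its distance from $\nu_j$ is at least $\frac12t_-c_1\varepsilon^2e$. $\square$

## 4 Massive Quantum Waveguides

We now verify Definition 2.1 for massive waveguides. We then examine the exponent, the energy range and the regularity assumption in turn.

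### 4.1 The Metric and the Quadratic Form

Let $n\in\mathbb R^k$ be the coordinates on the normal bundle of $B\subset\mathbb R^{d+k}$ given by a local orthonormal frame. Let $\omega=\omega_i\,\mathrm dx^i$ be the normal connection form and $\mathcal W(n)$ the Weingarten map. The rescaled Euclidean metric is [HLT15, Section 4.1]
$$
g^\varepsilon=\varepsilon^{-2}g_B\big((1-\varepsilon\mathcal W(n))\,\cdot\,,(1-\varepsilon\mathcal W(n))\,\cdot\,\big)+|\mathrm dn+\omega n|^2 . \tag{4.1}
$$

Let $F\subset\mathbb R^k$ be any bounded, connected open set. Let the cross-section at $x$ be $\Theta(x,F)$, where $\Theta(x,\cdot)$ is a diffeomorphism defined near $\overline F$. Assume that $B$ has charts as in Definition 2.1, that $\omega$ and $\mathcal W$ are bounded in $C^1$, and that $\Theta$, $\partial_y\Theta$ and $(\partial_y\Theta)^{-1}$ are bounded in $C^2$. For waveguides of bounded geometry all derivatives of these objects are bounded, in normal coordinates and radially parallel frames.

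Take for $g_F$ and $\mathrm dm_x$ the Euclidean metric and measure of the cross-section. Then
$$
b_i=-(\partial_y\Theta)^{-1}(\partial_i\Theta+\omega_i\Theta).
$$
Let $\mathsf g=g_B+\varepsilon S$ be the dual metric of $g_B((1-\varepsilon\mathcal W)\,\cdot\,,(1-\varepsilon\mathcal W)\,\cdot\,)$. Conditions 1–3 of Definition 2.1 are satisfied.

Put $\rho=\det(1-\varepsilon\mathcal W(n))$ and $\varsigma=\frac12\log\rho$. The Hamiltonian of [HLT15] is $\rho^{1/2}(-\Delta_{g^\varepsilon})\rho^{-1/2}$ with Dirichlet conditions. After an integration by parts in $n$, its form is (2.1) with
$$
r[\Psi]=\int_M\varepsilon^2\Big(|\Psi|^2\,\mathsf g(\mathrm d^{\mathsf H}\varsigma,\mathrm d^{\mathsf H}\varsigma)-2\operatorname{Re}\overline\Psi\,\mathsf g(\mathrm d^{\mathsf H}\varsigma,\mathrm d^{\mathsf H}\Psi)\Big)+\big(\Delta_n\varsigma+|\nabla_n\varsigma|^2\big)|\Psi|^2 .
$$
Since $\varsigma$ depends on $n$ only through $\varepsilon n$ and vanishes at $n=0$, we have $\mathrm d^{\mathsf H}\varsigma=\mathcal O(\varepsilon)$ and $\Delta_n\varsigma+|\nabla_n\varsigma|^2=\mathcal O(\varepsilon^2)$. So condition 4 holds, and $H_{\rm a}$ is the adiabatic operator of [HLT15].

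**Remark 4.1.** The Neumann Laplacian is admissible as well, if $F$ is Lipschitz and $\mathcal W$ is bounded in $C^2$. One takes $\mathcal V=W^1(F)$, $\mathrm dm_x=\rho\,\mathrm dn$ and $r=0$.

### 4.2 Twisted Waveguides and the Exponent

The horizontal flow rotates the normal spaces and so preserves $\mathrm dn$. With Dirichlet conditions, (2.3) therefore reduces to $K_i(w)=-2\langle w,D_i\phi_0\rangle_x$. For a tube in $\mathbb R^3$ whose cross-section is rotated by an angle $\theta(x)$ against a parallel frame, $\lambda_0$ is constant and
$$
T[\xi]=4\theta'^2\,\langle\partial_\varphi\phi_0,R\,\partial_\varphi\phi_0\rangle\,|\xi|^2 .
$$

Let $F$ be a small non-circular ellipse centred at the origin. The function $\partial_\varphi\phi_0$ is orthogonal to $\phi_0$. It does not vanish identically, since otherwise $\phi_0$ would be zero on circular arcs that end on $\partial F$. Take for $B$ the unit circle in a plane, and let $\theta(x)=x$. Then $T[\xi]=t|\xi|^2$ with a constant $t>0$.

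By Corollary 3.5, this single smooth, compact waveguide attains the order $\varepsilon^{2+\alpha}$ for every $0\le\alpha\le2$. Moreover, (3.6) gives
$$
\mu_j-\nu_j=(t+o(1))\,\varepsilon^2\tilde\mu_j\qquad\text{for }\varepsilon^2\ll\tilde\mu_j\ll1 .
$$

### 4.3 The Energy Range

The restriction $E\le\Lambda_1-C\varepsilon^2$ cannot be relaxed to $E<\Lambda_1$. Let $B$ be the unit circle in $\mathbb R^2$ and $F=(-\frac12,\frac12)$. Then
$$
H=-\partial_n^2-\varepsilon^2(1+\varepsilon n)^{-2}\big(\partial_x^2+\tfrac14\big).
$$
On functions independent of $x$, this operator has an eigenvalue $\nu=\Lambda_1-\varepsilon^2/4+\mathcal O(\varepsilon^3)$. The eigenvalues of $H_{\rm a}$ are
$$
\Lambda_0+\varepsilon^2\big(p^2-\tfrac14\big)\int_F\frac{\phi_0^2\,\mathrm dn}{(1+\varepsilon n)^2},\qquad p\in\mathbb Z ,
$$
and the integral is $1+\mathcal O(\varepsilon^2)$ because $\phi_0$ is even.

Take $\varepsilon=\sqrt\Gamma/(p_0+\frac12)$ with $p_0\in\mathbb N$ large. Since $|p^2-(p_0+\frac12)^2|\ge p_0$ for all integers $p$, we get $\operatorname{dist}(\nu,\sigma(H_{\rm a}))\ge c\varepsilon$. Along this sequence, (3.2) fails by a whole power of $\varepsilon$ at $E=\Lambda_1-\varepsilon^2/5$.

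### 4.4 The Regularity along the Base

We assumed two derivatives of $\Theta$ with respect to $x$. No Hölder class $C^{1,s}$ with $s<1$ is sufficient.

**Proposition 4.2.** *Let $0<s<1$. Consider the straight tube (1.1), with $F$ the ellipse of Section 4.2 and*
$$
\theta'(x)=\sum_{p\ge1}2^{-sp}\cos(2^px),
$$
*so that $\theta\in C^{1,s}$. Then $\mu_0=\lambda_0+\mathcal O(\varepsilon^2)$, but $\mu_0-\nu_0\ge c\,\varepsilon^{2+2s}$.*

*Proof.* The first claim is clear from the formula for $H_{\rm a}$ in Section 1. The equation $H_{\rm a}\psi_0=\mu_0\psi_0$ has a positive, $2\pi$-periodic solution of class $C^2$ that does not depend on $\varepsilon$. By cutting off over many periods, $\nu_0$ is at most the Rayleigh quotient over one period of any periodic trial function. All integrals below are therefore taken over one period.

Fix a real $u\in C_c^\infty(F)$ with $\langle u,\phi_0\rangle=0$ and $\langle u,\partial_\varphi\phi_0\rangle=1$. Let $\xi$ be the power of two in $[1/\varepsilon,2/\varepsilon)$, and put $w=u\sin(\xi x)$. Then $q[w]\le C$ and
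$$
q(w,J\psi_0)=-\varepsilon^2\xi\int\theta'\psi_0\cos(\xi x)\,\mathrm dx+\mathcal O(\varepsilon^2)=-\tfrac12\varepsilon^2\xi^{1-s}\int\psi_0\,\mathrm dx+\mathcal O(\varepsilon^2).
$$
For the second equality, note that all non-zero frequencies of $\theta'\cos(\xi x)$ are at least $\xi/2$ and their coefficients are summable. So they contribute $\mathcal O(1/\xi)$ to the integral.

For $\Psi=J\psi_0+t\varepsilon^{1+s}w$ with $t>0$ we obtain
$$
q[\Psi]-\mu_0\|\Psi\|^2\le(-ct+Ct^2)\,\varepsilon^{2+2s}.
$$
Choosing $t$ small proves the claim. $\square$

## 5 Hollow Quantum Waveguides

### 5.1 The Metric and the Quadratic Form

Now $F$ is closed and connected, and $\Theta(x,\cdot)$ embeds it in $\mathbb R^k$. We assume bounded geometry as in [HLT15]. Split $\partial_i\Theta+\omega_i\Theta$ into a part $-\partial_y\Theta\,b_i$ tangent to the fibre and a part $Z_i$ normal to it. By (4.1), the fields $D_i=\partial_i+b_i$ are orthogonal to the fibres, and
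$$
g^\varepsilon(D_i,D_j)=\varepsilon^{-2}\Big(g_B\big((1-\varepsilon\mathcal W)\partial_i,(1-\varepsilon\mathcal W)\partial_j\big)+\varepsilon^2Z_i\cdot Z_j\Big).
$$
The dual of the expression in brackets has the form $g_B+\varepsilon S$, where $S$ is bounded with all its derivatives. Let $\rho=1+\mathcal O(\varepsilon)$ be its volume density relative to $g_B$. With $\mathrm dm_x=\rho\,\mathrm dg_F$ and $r=0$, the form (2.1) is that of $-\Delta_{g^\varepsilon}$, and the data are admissible.

Here $\lambda_0=0$, and $\phi_0=(\int_{F_x}\rho\,\mathrm dg_F)^{-1/2}$ is constant on each fibre. Multiplication by $\rho^{1/2}$ transforms $H$, the fibre operator and $\phi_0$ into those of [HLT15, Section 3]. So the two definitions of $H_{\rm a}$ agree again.

### 5.2 The Exponent

For $f\perp\phi_0$, an integration by parts in (2.2) gives
$$
K_i(f)=-\phi_0\int_F\bar f\,\big(\partial_im+\operatorname{div}_{g_0}(mb_i)\big)\,\mathrm dg_0 .
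$$
Consider the boundary of the closed twisted tube of Section 4.2. In rotating coordinates the fibre is the fixed ellipse, with arclength $s$ and unit tangent $\tau$. We have $m=1+\mathcal O(\varepsilon)$ in $C^1$ and $b=-p\,\partial_s$. Here $p=y_1\tau_2-y_2\tau_1$ is the distance of the tangent line from the centre. Hence
$$
K(f)=\phi_0\int_F\bar f\,p'(s)\,\mathrm ds+\mathcal O(\varepsilon\|f\|).
$$
Since the ellipse is not a circle, $p'$ is a non-zero function of mean zero. Let $f$ be its projection onto $\phi_0^\perp$. Then $|K(f)|\ge c$ and $h_x[f]\le C$, so the Cauchy–Schwarz inequality gives
$$
T[\xi]\ge\frac{|K(f)|^2}{h_x[f]}\,|\xi|^2\ge c|\xi|^2 .
$$
Corollary 3.5 applies. Thus the bound (3.2) is optimal at every energy scale for hollow waveguides as well.
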